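\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
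\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Operator spaces with the same spectral radius on matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two operator space structures on $\C^d$ have the same Shalit--Shamovich spectral radius on all tuples of matrices. The structures sharing a given spectral radius form a complex interpolation segment, and are related to one another by an explicit formula. This rests on an exact expression for the best constant in an inequality between two spectral radii. Among spaces spanned by matrices or compact operators, the row and column spaces are the only ones that are not determined by their spectral radius. We confirm a conjecture of Scherer, Shalit and Shamovich on NC functions of bounded type. Finally, we show that two NC ball algebras are isomorphic as algebras only if the underlying operator spaces are completely isometric.
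\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Shalit and Shamovich \cite{SS} attached a joint spectral radius $\rho_\cE$ to each operator space $\cE$, and proved that $\rho_\cE(X)$ is the infimum of the $\cE$-norm over the similarity orbit of $X$. For the row space $R$ this is the joint spectral radius that goes back to Bunce \cite{Bunce}. Scherer, Shalit and Shamovich \cite{SSS} asked how much of $\cE$ can be recovered from $\rho_\cE$. If tuples of \emph{operators} are allowed, the answer is everything. This was shown for selfadjoint spaces in \cite{SSS}, and in general by Tornes \cite{Tornes}, who realizes every value of the norm as the spectral radius of a tuple acting on an infinite dimensional space.

On tuples of \emph{matrices}, which are the points of NC function theory, this fails: $R$ and the column space $C$ have the same spectral radius there \cite[Example 5.2]{SSS}. Two positive results are proved in \cite[Theorems B and C]{SSS}. Matrix tuples distinguish any two structures that are selfadjoint for the same involution, and they distinguish $\min(V)$ from $\max(V)$ when $\dim V\geq3$. In this paper we settle the problem for all pairs of structures.

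We begin with inequalities. Let $u\colon\cE\to\cF$ be linear. A matrix $X=\sum_jX_j\otimes x_j$ over $\cE$ and a matrix valued complete contraction $\Phi$ on $\cF$ give an elementary operator
\[
b\longmapsto\sum_jX_j\,b\,\Phi(ux_j)^T .
\]
For $-1\leq t\leq1$, let $\nu_t(u)$ be the supremum, over all $\Phi$ and all $\|X\|\leq1$, of the norm of this operator with respect to the Schatten norm $S_{2/(1+t)}$. Then $\nu_0(u)=\|u\|_{cb}$.

\begin{thmA}[Theorem \ref{thm:compare}]\label{thm:A}
The least $c$ such that $\rho_\cF(u(X))\leq c\,\rho_\cE(X)$ for all square matrices $X$ over $\cE$ is
\[
\sup_{N\geq1}\big\|u^{\otimes N}\colon\cE^{\otimes_hN}\to\cF^{\otimes_hN}\big\|^{1/N}=\min_{-1\leq t\leq1}\nu_t(u).
\]
\end{thmA}

The right hand side involves no tensor powers. Formulas of this kind for Banach space tensor norms were found by Aubrun and M\"uller-Hermes \cite{AMH}. Our way of producing the exponent $t$ is in the spirit of Strassen's asymptotic spectrum \cite{Strassen}. Theorem \ref{thm:A} leads to the classification.

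\begin{thmA}[Theorems \ref{thm:twist} and \ref{thm:segment}]\label{thm:B}
Let $\cE,\cF$ be operator space structures on $\C^d$, $d\geq2$. Then $\rho_\cE=\rho_\cF$ on matrix tuples if and only if, after possibly interchanging $\cE$ and $\cF$, there is $t\in[0,1]$ such that
\[
\inf_{b\in\GL_n}\|Zb^{-1}\|_\cE\,\|b\|_{S_{2/t}}=\inf_{a\in\GL_m}\|a\|_{S_{2/t}}\,\|a^{-1}Z\|_\cF
\]
for all $m,n$ and all $Z\in M_{m,n}(\C^d)$. The number $t$ is unique, and $\cF$ is determined by $\cE$ and $t$. The structures having the same spectral radius as $\cE$ on matrix tuples form a single complex interpolation segment $\{[\cE_-,\cE_+]_\theta:0\leq\theta\leq1\}$.
\end{thmA}

Thus matrix tuples lose at most one real parameter, which can be read off from the norm on $2\times1$ matrices. Every $t\in[0,1]$ occurs (Example \ref{ex:rowcol}). We call $\cE$ \emph{spectrally rigid} if its segment is a point.

\begin{thmA}[Corollary \ref{cor:monotone}, Proposition \ref{prop:convex} and Theorem \ref{thm:compact}]
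Let $\cE$ be a quantization of $V=(\C^d,\|\cdot\|)$, $d\geq2$. Each of the following implies that $\cE$ is spectrally rigid.
\begin{enumerate}
\item $\cE=\min(V)$ or $\cE=\max(V)$.
\item $V$ is not strictly convex, or is not smooth.
\item $\cE$ is completely isometric to a space of compact operators (for instance, of matrices), but not to $R$ or $C$.
\end{enumerate}
\end{thmA}

In particular, $\rho_{\min(V)}=\rho_{\max(V)}$ on matrices exactly when $\min(V)=\max(V)$. This is the form that \cite[Theorem C]{SSS} has to take in dimension two, where Ray \cite{Ray} has found uncountably many spaces with a unique quantization.

Our last result concerns the algebra $\cO(\bB_\cE)$ of NC functions of bounded type and the ball algebra $A(\bB_\cE)$.

\begin{thmA}[Theorems \ref{thm:O} and \ref{thm:iso}]
Let $\cE$ and $\cF$ be finite dimensional operator spaces.
\begin{enumerate}
\item If both are structures on $\C^d$, then $\cO(\bB_\cE)=\cO(\bB_\cF)$ if and only if $\rho_\cE=\rho_\cF$ on matrix tuples.
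\item $A(\bB_\cE)$ and $A(\bB_\cF)$ are isomorphic as complex algebras if and only if $\cE$ and $\cF$ are completely isometric.
\end{enumerate}
\end{thmA}

Part (1) was conjectured in \cite{SSS}, after Theorem D there. Part (2) was known for \emph{completely bounded} isomorphisms. That result is due to Tornes \cite{Tornes} for the identity map and to Scherer, Shalit, Shamovich and Suryawanshi \cite{SSSS} in general, and we follow the latter in reducing to linear isomorphisms.

Theorem \ref{thm:B} gives an explicit test for rigidity, but not a construction of all the spaces that fail it. We have not resolved the following.

\begin{quest}
Can every nontrivial segment be obtained from those in Example \ref{ex:rowcol} by taking subspaces, quotients and limits, if interpolation of families is allowed?
\end{quest}

\subsection{Definitions and notation}

Our reference for operator spaces is \cite{PisierBook}. Operator spaces are finite dimensional, although the proof of Theorem \ref{thm:A} does not use this. Linear maps act on matrices entrywise, and $\bM^d$ is the set of all $d$-tuples of square matrices of a common size. We give $\cE^*$ the standard dual structure $M_{k,l}(\cE^*)=CB(\cE,M_{k,l})$. For matrices $X$ over $\cE$ and $\Phi$ over $\cE^*$ of the same size, we put $\langle X,\Phi\rangle=\sum_{i,j}\Phi_{ij}(X_{ij})$.

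Write $(X\odot Y)_{ik}=\sum_jX_{ij}\otimes Y_{jk}$. A matrix over the Haagerup power $\cE^{\otimes_hN}$ has norm less than $1$ if and only if it equals $X^1\odot\cdots\odot X^N$ for rectangular matrices $X^i$ over $\cE$ of norm less than $1$. The Haagerup norm is associative, it is a cross norm, and $(\cE^*)^{\otimes_hN}$ embeds completely isometrically in $(\cE^{\otimes_hN})^*$ \cite[Chapter 5]{PisierBook}. We set $\cE^{\otimes_h0}=\C$. By \cite{SS}, the spectral radius of $X\in M_n(\cE)$ is
\[
\rho_\cE(X)=\lim_{N\to\infty}\|X^{\odot N}\|_{M_n(\cE^{\otimes_hN})}^{1/N},
\]
and this is the only description of it that we use.

For a scalar rectangular matrix $a$ and $0\leq s\leq2$, we abbreviate
\[
|a|_s=\|a\|_{S_{2/s}}.
\]
So $|a|_0$ is the operator norm, $|a|_1$ is the Hilbert--Schmidt norm, and $|I_n|_s=n^{s/2}$. H\"older's inequality reads $|ab|_{s+t}\leq|a|_s|b|_t$, and every matrix has a factorization $ab$ for which equality holds. If $0<t\leq1$ and $q=2/t$, the pinching inequality in $S_{q/2}$ gives
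\begin{equation}\label{eq:pinch}
|a_1|_t^q+|a_2|_t^q\leq|a|_t^q\qquad\text{whenever } a=[a_1\ \ a_2]\text{ or }a=\begin{bmatrix}a_1\\a_2\end{bmatrix}.
\end{equation}

\section{Weighted norms on operator spaces}

\subsection{One-sided weights}

For $0\leq t\leq1$ and $Z\in M_{m,n}(\cE)$, define
\[
\ell_t^\cE(Z)=\inf\{|a|_t\|Y\|:Z=aY\},\qquad r_t^\cE(Z)=\inf\{\|Y\|\,|b|_t:Z=Yb\},
\]
where $a,b$ are scalar matrices and $Y$ is a matrix over $\cE$. Note that $\ell_t^\cE(Z)=\|Z\|$ if $Z$ is a row, and $r_t^\cE(Z)=\|Z\|$ if $Z$ is a column. These are one-sided versions of Pisier's vector valued Schatten norms \cite{PisierLp}. Lemma \ref{lem:dual} below belongs to that theory (see also \cite{Xu}), and we prove it for completeness.

The number $\langle aYb,\Phi\rangle$ is a matrix coefficient of $(\id\otimes\Phi)(Y)$, so
\begin{equation}\label{eq:basic}
|\langle aYb,\Phi\rangle|\leq|a|_1\,\|Y\|\,|b|_1\,\|\Phi\| .
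\end{equation}
Conversely, let $\pi\colon\cE\to B(\cH)$ be a complete contraction, and let $\xi\in\cH^m$ and $\eta\in\cH^n$ be nonzero. The \emph{support} $K_\xi\subset\cH$ of $\xi$ is the span of its components. Choose orthonormal bases $(f_p)_{p\leq k}$ of $K_\xi$ and $(g_q)_{q\leq l}$ of $K_\eta$. Write $\xi_i=\sum_p\overline{a_{pi}}f_p$ and $\eta_j=\sum_qb_{jq}g_q$, and put $\Phi_{pq}(x)=\langle\pi(x)g_q,f_p\rangle$. Then $\|\Phi\|\leq1$, the matrix $a\in M_{k,m}$ has rank $k$, $|a|_1=\|\xi\|$, $|b|_1=\|\eta\|$, and
\begin{equation}\label{eq:coeff}
\langle\pi(Y)\eta,\xi\rangle=\langle aYb,\Phi\rangle,\qquad\langle(P\otimes I)\xi,\xi\rangle=\Tr(aPa^*)
\end{equation}
for all $Y\in M_{m,n}(\cE)$ and $P\in M_m$.

\begin{lemma}\label{lem:dual}
For $0\leq t\leq1$ and $Z\in M_{m,n}(\cE)$,
\begin{align*}
\ell_t^\cE(Z)&=\sup\{|\langle aZb,\Phi\rangle|:|a|_{1-t}\leq1,\ |b|_1\leq1,\ \|\Phi\|\leq1\},\\
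r_t^\cE(Z)&=\sup\{|\langle aZb,\Phi\rangle|:|a|_1\leq1,\ |b|_{1-t}\leq1,\ \|\Phi\|\leq1\}.
\end{align*}
The infima defining $\ell_t^\cE$ and $r_t^\cE$ are attained with square scalar factors, and they do not change if these factors are required to be invertible.
\end{lemma}

\begin{proof}
By symmetry we only treat $\ell_t^\cE$. It dominates the supremum by \eqref{eq:basic} and H\"older's inequality. Suppose that the supremum is at most $1$. Let $\cE\subset B(\cH_0)$, let $\pi(x)=x\otimes I$ on $\cH=\cH_0\otimes\ell^2$, and let $\mathcal P$ be the compact convex set of positive $P\in M_m$ with $\|P\|_{S_{1/t}}\leq1$. For a unit vector $\xi\in\cH^m$, \eqref{eq:coeff} gives
\[
\|\pi(Z)^*\xi\|^2\leq|a|_{1-t}^2=\max_{P\in\mathcal P}\Tr(aPa^*)=\max_{P\in\mathcal P}\langle(P\otimes I)\xi,\xi\rangle .
\]
The states of $M_m(B(\cH_0))$ given by such vectors $\xi$ form a convex set. By the minimax theorem, a single $P\in\mathcal P$ satisfies $ZZ^*\leq P\otimes I$. Hence $Z=P^{1/2}Y$ with $Y\in M_{m,n}(\cE)$, $\|Y\|\leq1$ and $|P^{1/2}|_t\leq1$. For an invertible factor, use $(P+\varepsilon I)^{1/2}$.
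\end{proof}

By the lemma, $\ell_t^\cE$ and $r_t^\cE$ are norms. Since $\ell_0^\cE=r_0^\cE=\|\cdot\|_\cE$, the lemma and H\"older factorization show that each of them determines $\cE$:
\begin{equation}\label{eq:recover}
\|Y\|_\cE=\sup_{|a|_t\leq1}\ell_t^\cE(aY)=\sup_{|b|_t\leq1}r_t^\cE(Yb).
\end{equation}
For $t>0$ and $q=2/t$, inequality \eqref{eq:pinch} yields
\begin{equation}\label{eq:stack}
\ell_t^\cE(Z_1)^q+\ell_t^\cE(Z_2)^q\leq\ell_t^\cE\left(\begin{bmatrix}Z_1\\Z_2\end{bmatrix}\right)^q,\qquad
r_t^\cE(Z_1)^q+r_t^\cE(Z_2)^q\leq r_t^\cE([Z_1\ \ Z_2])^q .
\end{equation}

\subsection{The norms \texorpdfstring{$\nu_t$}{nu t}}

By the duality of Schatten classes, the quantity defined in the introduction is
\begin{equation}\label{eq:nu}
\nu_t(u)=\sup\{|\langle a\,u(X)\,b,\Phi\rangle|:|a|_{1-t}\leq1,\ \|X\|\leq1,\ |b|_{1+t}\leq1,\ \|\Phi\|\leq1\}.
\end{equation}
Here $X$ and $\Phi$ are rectangular matrices over $\cE$ and $\cF^*$. Since $\langle aYb,\Phi\rangle=\langle Y,a^T\Phi b^T\rangle$, we have $\nu_t(u^*)=\nu_t(u)$.

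\begin{lemma}\label{lem:criterion}
Let $0\leq t\leq1$. Then $\nu_t(u)\leq1$ if and only if $\ell_t^\cF(u(Z))\leq r_t^\cE(Z)$ for all $Z$. Likewise, $\nu_{-t}(u)\leq1$ if and only if $r_t^\cF(u(Z))\leq\ell_t^\cE(Z)$ for all $Z$.
\end{lemma}

\begin{proof}
The matrices with $|b|_{1+t}\leq1$ are exactly the products $b'b''$ with $|b'|_t\leq1$ and $|b''|_1\leq1$. By Lemma \ref{lem:dual}, $\nu_t(u)\leq1$ therefore says that $\ell_t^\cF(u(X)b')\leq1$ whenever $\|X\|\leq1$ and $|b'|_t\leq1$. For the second assertion, factor $a$ instead of $b$.
\end{proof}

\section{Comparison of spectral radii}

The following construction will be used twice. Let $x\in\cE^{\otimes_hN}$ with $\|x\|<1$. Write $x=X^1\odot\cdots\odot X^N$ with $X^i\in M_{k_{i-1},k_i}(\cE)$, $k_0=k_N=1$ and $\|X^i\|<1$. Let $T_x$ be the block matrix, with rows and columns indexed by $\mathbb Z/N\mathbb Z$, that has $X^i$ in position $(i-1,i)$ and zeros elsewhere. Then
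\begin{equation}\label{eq:cycle}
\|T_x\|<1,\qquad\text{and the $(0,0)$ entry of $T_x^{\odot Nk}$ is $x^{\otimes k}$ for all $k\geq1$.}
\end{equation}

\begin{theorem}\label{thm:compare}
For a linear map $u\colon\cE\to\cF$, the following are equivalent.
\begin{enumerate}
\item $\rho_\cF(u(X))\leq\rho_\cE(X)$ for all $n$ and all $X\in M_n(\cE)$.
\item $u^{\otimes N}\colon\cE^{\otimes_hN}\to\cF^{\otimes_hN}$ is a contraction for every $N$.
\item $\nu_t(u)\leq1$ for some $t\in[-1,1]$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:A}, including the attainment of the minimum, follows by applying this to multiples of $u$.

\begin{proof}
(1)$\Rightarrow$(2). If $\|x\|<1$, then by \eqref{eq:cycle} and the cross norm property,
\[
\|u^{\otimes N}x\|^{1/N}\leq\rho_\cF(u(T_x))\leq\rho_\cE(T_x)<1.
\]

(2)$\Rightarrow$(1). Estimating entry by entry gives $\|u(X)^{\odot N}\|\leq n\|X^{\odot N}\|$. Now take $N$th roots.

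(3)$\Rightarrow$(2). Suppose that $t\geq0$, and let $x=X^1\odot\cdots\odot X^N$ be as above. Put $b_N=1$. By Lemmas \ref{lem:dual} and \ref{lem:criterion}, for $i=N,\ldots,1$ we can successively write
\[
u(X^i)b_i=b_{i-1}Y^i,\qquad b_{i-1}\in M_{k_{i-1}},\quad|b_{i-1}|_t\leq1,\quad\|Y^i\|\leq1 .
\]
Then $u^{\otimes N}x=b_0Y^1\odot\cdots\odot Y^N$ has norm at most $1$. If $t<0$, work from left to right.

(2)$\Rightarrow$(3). Define
\[
\gamma(m,n)=\sup\frac{|\langle u^{\otimes N}(X),\Phi\rangle|}{\sqrt{mn}},
\]
where the supremum is over all $N\geq0$ and all contractions $X\in M_{m,n}(\cE^{\otimes_hN})$ and $\Phi\in M_{m,n}((\cF^*)^{\otimes_hN})$. By (2), $\gamma(m,n)\leq\sqrt{mn}$ is finite.

\emph{Step 1: $\gamma$ is supermultiplicative.} Let $(X,\Phi)$ be a pair as above of size $m\times n$ and degree $N$, and let $(X',\Phi')$ be one of size $n\times k$ and degree $N'$. For a unitary $U\in M_n$, the matrices $XU\odot X'$ and $\Phi\overline U\odot\Phi'$ are contractions. Since $\int U_{ij}\overline{U_{pq}}\,dU=\delta_{ip}\delta_{jq}/n$ for the Haar measure,
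\[
\int\big\langle u^{\otimes(N+N')}(XU\odot X'),\,\Phi\overline U\odot\Phi'\big\rangle\,dU
=\frac1n\langle u^{\otimes N}(X),\Phi\rangle\,\langle u^{\otimes N'}(X'),\Phi'\rangle .
\]
Hence
\begin{equation}\label{eq:concat}
\gamma(m,n)\gamma(n,k)\leq\gamma(m,k).
\end{equation}
Passing to $X\otimes I_k$ and $\Phi\otimes I_k$ shows that $\gamma(m,n)\leq\gamma(mk,nk)$. Therefore
\begin{equation}\label{eq:super}
\gamma(m,n)\gamma(m',n')\leq\gamma(mm',nm')\gamma(nm',nn')\leq\gamma(mm',nn').
\end{equation}

\emph{Step 2: the choice of $t$.} Put $g=\log\gamma$ and $\lambda(m,n)=\frac12\log(n/m)$. Taking $N=0$ and rectangular identity matrices shows that $g\geq-|\lambda|$. As $\gamma(m,m)$ is finite, \eqref{eq:concat} gives $\gamma(m,m)\leq1$, and then $g(m,n)\leq-g(n,m)$. Thus $|g|\leq|\lambda|$, and
\[
t:=\sup_{m<n}\frac{g(m,n)}{\lambda(m,n)}\in[-1,1].
\]
We claim that $g\leq t\lambda$ everywhere. Only pairs with $m'>n'$ need an argument. Let $g',\lambda'$ be the values at such a pair, and let $g,\lambda$ be the values at a pair $m<n$. By \eqref{eq:super} and the bound just proved, $ig+jg'\leq|i\lambda+j\lambda'|$ for all positive integers $i,j$. Divide by $i\lambda$ and let $j/i\to\lambda/|\lambda'|$. This gives $g/\lambda+g'/|\lambda'|\leq0$, and taking the supremum over $m<n$ gives $g'\leq t\lambda'$. We have shown that, for all contractions $X,\Phi$ of size $m\times n$ and any degree $N$,
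\begin{equation}\label{eq:flat}
|\langle u^{\otimes N}(X),\Phi\rangle|\leq m^{(1-t)/2}\,n^{(1+t)/2}.
\end{equation}

\emph{Step 3: general weights.} Let $a,X,b,\Phi$ be as in \eqref{eq:nu}. Using singular value decompositions, and absorbing partial isometries into $X$ and $\Phi$, we may assume that $a\in M_m$ and $b\in M_n$ are positive and diagonal. The Kronecker power
\[
X_N=(X\otimes I_{m^{N-1}})\odot(I_n\otimes X\otimes I_{m^{N-2}})\odot\cdots\odot(I_{n^{N-1}}\otimes X)
\]
is a contraction over $\cE^{\otimes_hN}$. Define $\Phi_N$ in the same way. Then
\[
\langle a\,u(X)\,b,\Phi\rangle^N=\langle a^{\otimes N}u^{\otimes N}(X_N)\,b^{\otimes N},\Phi_N\rangle .
\]
Partition the row indices into at most $(N+1)^m$ sets $I$, on each of which the diagonal of $a^{\otimes N}$ has a constant value $\alpha_I$. Similarly, partition the column indices into at most $(N+1)^n$ sets $J$, on which $b^{\otimes N}$ has the values $\beta_J$. By \eqref{eq:flat}, the block $I\times J$ contributes at most
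\[
\alpha_I(\#I)^{(1-t)/2}\,\beta_J(\#J)^{(1+t)/2}\leq|a^{\otimes N}|_{1-t}\,|b^{\otimes N}|_{1+t}\leq1
\]
to the pairing. So $|\langle a\,u(X)\,b,\Phi\rangle|^N\leq(N+1)^{m+n}$ for every $N$, and $\nu_t(u)\leq1$.
\end{proof}

\section{Dependence on the operator space structure}

In this section and the next, $\cE$ and $\cF$ are operator space structures on $\C^d$ with $d\geq2$. We write $\nu_t(\cE,\cF)$ for $\nu_t(\id\colon\cE\to\cF)$.

\subsection{Twists}

\begin{definition}
Let $t\in[-1,1]$. We call $\cF$ a \emph{$t$-twist} of $\cE$ if $\nu_t(\cE,\cF)\leq1$ and $\nu_{-t}(\cF,\cE)\leq1$.
\end{definition}

This is the same as saying that $\cE$ is a $(-t)$-twist of $\cF$. For $t\geq0$, Lemma \ref{lem:criterion} shows that it is equivalent to the identity in Theorem \ref{thm:B}, namely
\begin{equation}\label{eq:twist}
r_t^\cE=\ell_t^\cF .
\end{equation}
By \eqref{eq:recover}, $\cE$ has at most one $t$-twist for each $t$. For $t\geq0$ it is given by
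\[
\|X\|_\cF=\sup_{a\in\GL_m}\ \inf_{b\in\GL_n}\ \frac{|b|_t}{|a|_t}\,\|aXb^{-1}\|_\cE,\qquad X\in M_{m,n}(\C^d).
\]
Twists have the same underlying normed space, and the $0$-twist of $\cE$ is $\cE$. Since $\nu_t(u^*)=\nu_t(u)$, if $\cF$ is the $t$-twist of $\cE$, then $\cE^*$ is the $t$-twist of $\cF^*$.

To control $t$ we use two numerical invariants. For $x,y\in\C^d$ let $x\wedge y=x_1y_2-x_2y_1$, and put
\[
\Delta(\cE)=\max\left\{|x\wedge y|:\left\|\begin{bmatrix}x\\y\end{bmatrix}\right\|_\cE\leq1\right\},\qquad
\Delta'(\cE)=\max\{|x\wedge y|:\|[x\ \ y]\|_\cE\leq1\}.
\]
Both are positive. Let $\tau(\cE)=\log_2\Delta(\cE)$.

\begin{lemma}\label{lem:det}
If $\nu_t(\cE,\cF)\leq1$ and $\nu_s(\cF,\cE)\leq1$, then $t=-s=\tau(\cF)-\tau(\cE)$.
\end{lemma}

\begin{proof}
We first show that $\nu_t(\cE,\cF)\leq1$ implies
\begin{equation}\label{eq:det}
\Delta(\cF)\geq2^t\Delta(\cE),\qquad\Delta'(\cF)\geq2^{-t}\Delta'(\cE).
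\end{equation}
Let $t\geq0$, so that $\ell_t^\cF\leq r_t^\cE$. A $2\times1$ contraction over $\cE$ can then be written as $aY$, where $\|Y\|_\cF\leq1$, $a\in M_2$ and $|a|_t\leq1$. By the inequality of arithmetic and geometric means, $|\det a|\leq2^{-t}$. This gives the first inequality. A $1\times2$ contraction $Z$ over $\cE$ satisfies
\[
\|Z\|_\cF=\ell_t^\cF(Z)\leq r_t^\cE(Z)\leq|I_2|_t=2^{t/2},
\]
which gives the second. For $t<0$, interchange rows and columns.

Combining \eqref{eq:det} with its analogue for $s$, we get $2^{s+t}\leq1$ and $2^{-s-t}\leq1$. Hence $s=-t$, and equality holds in \eqref{eq:det}.
\end{proof}

\begin{theorem}\label{thm:twist}
The following are equivalent.
\begin{enumerate}
\item $\rho_\cE=\rho_\cF$ on $\bM^d$.
\item $\cE^{\otimes_hN}=\cF^{\otimes_hN}$ as normed spaces, for every $N$.
\item $\cF$ is the $t$-twist of $\cE$ for some $t\in[-1,1]$.
\end{enumerate}
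In this case $t=\tau(\cF)-\tau(\cE)$. In particular, $\cE$ is determined by $\rho_\cE|_{\bM^d}$ together with the number $\tau(\cE)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:compare} to the identity map in both directions, and then use Lemma \ref{lem:det}.
\end{proof}

\begin{corollary}\label{cor:monotone}
If $\id\colon\cE\to\cF$ is completely contractive and $\cE\neq\cF$, then $\rho_\cF(X)<\rho_\cE(X)$ for some $X\in\bM^d$. Consequently, $\min(V)$ and $\max(V)$ are spectrally rigid.
\end{corollary}

\begin{proof}
Otherwise $\nu_s(\cF,\cE)\leq1$ for some $s$, by Theorem \ref{thm:compare}. Since $\nu_0(\cE,\cF)\leq1$, Lemma \ref{lem:det} forces $s=0$, and so $\cE=\cF$. For the last assertion, note that every twist of a quantization of $V$ lies between $\min(V)$ and $\max(V)$.
\end{proof}

\begin{remark}
Suppose that $\cE$ and $\cF$ are selfadjoint for the same involution. Taking adjoints interchanges $\ell_t$ and $r_t$, so if $\cF$ is the $t$-twist of $\cE$, it is also the $(-t)$-twist. Hence $t=0$, and we recover \cite[Theorem B]{SSS}.
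\end{remark}

\subsection{Interpolation}

The complex interpolation space $[\cE_0,\cE_1]_\theta$ is defined by interpolating the norms at each matrix level. Its operator space dual is $[\cE_0^*,\cE_1^*]_\theta$ \cite[Section 2.7]{PisierBook}.

\begin{lemma}\label{lem:interp}
If $\cF_i$ is the $t_i$-twist of $\cE_i$ for $i=0,1$, then $[\cF_0,\cF_1]_\theta$ is the $((1-\theta)t_0+\theta t_1)$-twist of $[\cE_0,\cE_1]_\theta$.
\end{lemma}

\begin{proof}
For fixed matrix sizes, the form $(a,X,b,\Phi)\mapsto\langle aXb,\Phi\rangle$ in \eqref{eq:nu} is four-linear, and the Schatten norms form an interpolation scale. Apply multilinear complex interpolation \cite[Theorem 4.4.1]{BL} to the identity map in each direction.
\end{proof}

\begin{theorem}\label{thm:segment}
Let $\mathcal S$ be the set of structures $\cF$ with $\rho_\cF=\rho_\cE$ on $\bM^d$. Then $\tau$ maps $\mathcal S$ bijectively onto a compact interval of length at most $1$. If $\cE_-$ and $\cE_+$ correspond to its endpoints, then $\mathcal S=\{[\cE_-,\cE_+]_\theta:0\leq\theta\leq1\}$.
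\end{theorem}

\begin{proof}
By Theorem \ref{thm:twist}, $\tau$ is injective on $\mathcal S$, and its range has diameter at most $1$.

To see that the range is closed, let $\cF_k$ be the $t_k$-twist of $\cE$, with $t_k\to t$. By symmetry we may assume that $t_k\geq0$. All the $\cF_k$ lie between $\min(V)$ and $\max(V)$ for the same $V$. So, along a subsequence, their norms converge uniformly on bounded subsets of each $M_{m,n}(\C^d)$. The limits satisfy Ruan's axioms and define a structure $\cF$. The scalar factors in Lemma \ref{lem:dual} have a fixed size, so the identity $r_{t_k}^\cE=\ell_{t_k}^{\cF_k}$ passes to the limit. Hence $\cF$ is the $t$-twist of $\cE$.

Thus $\cE_\pm$ exist. Let $t=\tau(\cE_+)-\tau(\cE_-)$, and apply Lemma \ref{lem:interp} with $\cE_0=\cE_1=\cF_0=\cE_-$ and $\cF_1=\cE_+$. It shows that $[\cE_-,\cE_+]_\theta$ is the $\theta t$-twist of $\cE_-$. These spaces therefore belong to $\mathcal S$, and they account for every value of $\tau$ in the interval.
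\end{proof}

\begin{example}\label{ex:rowcol}
Recall that $R^*=C$ and $C^*=R$. The map $b\mapsto\sum_jX_jb\Phi_j^T$ is contractive for the operator norm when $X$ and $\Phi$ are row contractions. By duality, it is contractive for the trace norm when they are column contractions. So $\nu_{-1}(R,C)\leq1$ and $\nu_1(C,R)\leq1$, that is, $R$ is the $1$-twist of $C$. No segment is longer, so the structures with $\rho_\cE=\rho_R$ on $\bM^d$ are exactly the spaces $[C,R]_\theta$.

More generally, let $\cG$ be \emph{any} structure on $\C^d$ and let $t\in[0,1]$. By Lemma \ref{lem:interp}, $[\cG,R]_t$ is the $t$-twist of $[\cG,C]_t$. These two spaces have the same spectral radius on $\bM^d$, and they are different when $t>0$.
\end{example}

\section{Spectral rigidity}

\subsection{The underlying normed space}

\begin{proposition}\label{prop:convex}
Suppose that a quantization $\cE$ of $V$ has a $t$-twist with $t\neq0$, and let $q=2/|t|$. Then
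\begin{equation}\label{eq:clarkson}
\Big\|\frac{x+y}2\Big\|^q+\Big\|\frac{x-y}2\Big\|^q\leq1
\end{equation}
for all $x,y$ in the closed unit ball of $V$, and the same holds in $V^*$. In particular, $V$ is strictly convex and smooth.
\end{proposition}

\begin{proof}
Interchanging $\cE$ with its twist $\cF$ if necessary, assume that $t>0$. The column $Z$ with entries $(x\pm y)/2$ is a unitary matrix times the column with entries $x/\sqrt2$ and $y/\sqrt2$. Hence $\ell_t^\cF(Z)=r_t^\cE(Z)=\|Z\|_\cE\leq1$, and \eqref{eq:clarkson} follows from \eqref{eq:stack}. The dual spaces are also twists of each other, which gives the statement for $V^*$.
\end{proof}

\begin{example}
Every unital operator space of dimension at least two is spectrally rigid. Indeed, states separate points, so the norm is not smooth at the unit.

Proposition \ref{prop:convex} is sharp. For $2\leq p<\infty$, the space $[\min(\ell^\infty_d),C]_{2/p}$ quantizes $\ell^p_d$, and it has a $(2/p)$-twist by Example \ref{ex:rowcol}. Taking $x,y=(1-\varepsilon^p)^{1/p}e_1\pm\varepsilon e_2$ shows that \eqref{eq:clarkson} fails in $\ell^p_d$ for $q<p$. So the segment through this space has length exactly $2/p$.
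\end{example}

\subsection{Spaces of compact operators}

Call $X=\sum_jX_j\otimes e_j\in M_{dn,n}(\C^d)$ \emph{full} if the square matrix $[X_1\ \cdots\ X_d]$ is invertible. The full matrices form a dense connected subset of $M_{dn,n}(\C^d)$.

\begin{lemma}\label{lem:invariant}
Suppose that $\cE$ has a $t$-twist $\cF$ with $t>0$. Let $\pi\colon\cE\to B(\cH)$ be a complete contraction, let $X$ be full with $\|X\|_\cE\leq1$, and let $\eta$ be a unit vector with $\|\pi(X)\eta\|=1$. Then $K_\eta$ is invariant under $\pi(y)^*\pi(x)$ for all $x,y\in\cE$.
\end{lemma}

\begin{proof}
Put $\xi=\pi(X)\eta$. Since $X$ is full, $K_\xi$ is the span of $\pi(\cE)K_\eta$. It therefore suffices to show that $\pi(y)^*K_\xi\subset K_\eta$.

Take $a,b,\Phi$ and the basis $(f_p)_{p\leq k}$ as in \eqref{eq:coeff}, so that $\langle X,a^T\Phi b^T\rangle=1$. Since $a$ has rank $k$, the polar decomposition gives $a^T=a'c$ with $|a'|_{1-t}=|c|_t=1$ and $c\in M_k$ invertible. By Lemma \ref{lem:dual}, applied to $\cE^*$, we have $\ell_t^{\cE^*}(c\Phi)\geq1$.

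Let $v\perp K_\eta$ be a unit vector, and define a column $\Psi$ over $\cE^*$ by $\Psi_p(y)=\langle\pi(y)v,f_p\rangle$. The matrix $[\Phi\ \ \Psi]$ is a compression of $\pi$, so $\ell_t^{\cE^*}([c\Phi\ \ c\Psi])\leq1$. Now $\cE^*$ is the $t$-twist of $\cF^*$, so $\ell_t^{\cE^*}=r_t^{\cF^*}$. The second inequality in \eqref{eq:stack} then forces $c\Psi=0$. Hence $\Psi=0$, which means that $v\perp\pi(y)^*K_\xi$.
\end{proof}

\begin{theorem}\label{thm:compact}
Suppose that $\|X\|_\cE=\|\sum_jX_j\otimes Q_j\|$, where $Q_1,\ldots,Q_d\in B(\cH)$ are compact. Then $\cE$ is spectrally rigid if and only if it is completely isometric to neither $R$ nor $C$.
\end{theorem}

\begin{proof}
The spaces $R$ and $C$ are not rigid, by Example \ref{ex:rowcol}. Conversely, suppose that $\cE$ has a $t$-twist with $t\neq0$. Passing to opposite spaces interchanges $\ell_t$ and $r_t$, and replaces $Q_j$ by $Q_j^T$. So we may assume that $t>0$, and we shall show that $\cE$ is a column space. Let $\pi(e_j)=Q_j$.

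Let $E$ be the column with entries $e_1,\ldots,e_d$. It is full, and $\pi(E)$ attains its norm at some unit vector $\eta_0\in\cH$. By Lemma \ref{lem:invariant}, $Q_i^*Q_j\eta_0=\chi_{ij}\eta_0$ for some scalars $\chi_{ij}$. The matrix $\chi$ is positive semidefinite, with trace $\|E\|^2>0$. The subspace
\[
\cH_0=\{v\in\cH:Q_i^*Q_jv=\chi_{ij}v\text{ for all }i,j\}
\]
reduces every $Q_i^*Q_j$. Let $\pi_1(x)$ be the restriction of $\pi(x)$ to $\cH_0^\perp$, and put $G(X)=\sum_{i,j}\chi_{ij}X_i^*X_j$. Then
\begin{equation}\label{eq:max}
\|X\|_\cE=\max\{\|G(X)\|^{1/2},\ \|\pi_1(X)\|\}.
\end{equation}
If $X$ is full, then $G(X)$ is invertible. The set
\[
\Omega_n=\{X\in M_{dn,n}(\C^d):X\text{ is full and }G(X)=I_n\}
\]
is connected, being the image of the full matrices under $X\mapsto XG(X)^{-1/2}$.

We claim that $\|\pi_1(X)\|\neq1$ for all $X\in\Omega_n$. Otherwise $\|X\|_\cE=1$ for such an $X$, and by compactness there is a unit vector $\eta'\in(\cH_0^\perp)^n$ with $\|\pi(X)\eta'\|=1$. Choose an isometry $W\colon K_{\eta'}\to\C\eta_0\otimes\C^n$. Consider $\tilde\pi=\pi\oplus(\pi\otimes I_n)$ and the unit vector $\eta$ with components $(\eta'_j\oplus W\eta'_j)/\sqrt2$. Since $G(X)=I_n$, we have $\|\tilde\pi(X)\eta\|=1$. The support of $\eta$ is the graph of $W$. By Lemma \ref{lem:invariant}, this graph contains $Q_i^*Q_jv\oplus\chi_{ij}Wv$ for every $v\in K_{\eta'}$. As $W$ is injective, $Q_i^*Q_jv=\chi_{ij}v$. So $K_{\eta'}\subset\cH_0$, a contradiction.

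The point $(E\otimes I_n)/\|E\|$ of $\Omega_n$ has norm $1$. By the claim and connectedness, $\|\pi_1(X)\|<1$ on all of $\Omega_n$, and so $\|X\|_\cE=1$ there. Writing a full $X$ as $(XG(X)^{-1/2})G(X)^{1/2}$, we get $\|X\|_\cE\leq\|G(X)\|^{1/2}$, and equality holds by \eqref{eq:max}. By density, and padding with zeros, $\|X\|_\cE^2=\|G(X)\|$ for every rectangular $X$. Thus $\chi$ is positive definite, and $\cE$ is the column space of the inner product that it defines.
\end{proof}

\section{Consequences for algebras of NC functions}

Let $\bB_\cE=\{X\in\bM^d:\|X\|_\cE<1\}$, and write $\|f\|_\cE=\sup_{X\in\bB_\cE}\|f(X)\|$. The algebra $A(\bB_\cE)$ is the completion of the free polynomials in this norm. The algebra $\cO(\bB_\cE)$ consists of the NC functions on $\bB_\cE$ that are bounded on $r\bB_\cE$ for each $r<1$. As in \cite{SSS}, we compare functions on different balls through their homogeneous expansions at $0$. By the Cauchy estimates \cite[Chapter 7]{KVV}, $\cO(\bB_\cE)$ is the space of series $\sum_Nf_N$ for which the seminorms $\sup_Nr^N\|f_N\|_\cE$, $r<1$, are finite, and these seminorms define its topology.

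\subsection{Functions of bounded type}

A homogeneous polynomial $f$ of degree $N$ is a functional on $\cE^{\otimes_hN}$, and $f(X)=(\id\otimes f)(X^{\odot N})$. Therefore $\|f\|_\cE$ is at most the norm of this functional. By \eqref{eq:cycle}, the $(0,0)$ entry of $f(T_x)^k$ is $f(x)^k$. It follows that
\begin{equation}\label{eq:homog}
\|f\|_\cE=\|f\|_{(\cE^{\otimes_hN})^*},\qquad\|f^k\|_\cE=\|f\|_\cE^k .
\end{equation}

\begin{theorem}\label{thm:O}
Let $\cE$ and $\cF$ be structures on $\C^d$. Then $\cO(\bB_\cE)=\cO(\bB_\cF)$ if and only if $\rho_\cE=\rho_\cF$ on $\bM^d$. In this case the identity map is a homeomorphism.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:compare} and \eqref{eq:homog}, the spectral radii agree on $\bM^d$ if and only if $\|f\|_\cE=\|f\|_\cF$ for every homogeneous $f$. If this holds, the defining seminorms agree. If it fails, we may suppose that $\|f\|_\cE=1<\|f\|_\cF$ for some homogeneous $f$. Then $\sum_kf^k$ lies in $\cO(\bB_\cE)$ but not in $\cO(\bB_\cF)$, by \eqref{eq:homog}.
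\end{proof}

\subsection{Ball algebras}

Homogeneous polynomials cannot distinguish a space from its twists, but we now show that general polynomials can. The test functions below are modeled on those used for $R$ and $C$ in \cite[Remark 8.5]{SSS}.

\begin{proposition}\label{prop:equiv}
Let $\cE$ and $\cF$ be structures on $\C^d$. If $\|\cdot\|_\cE$ and $\|\cdot\|_\cF$ are equivalent norms on the free polynomials, then $\cE=\cF$.
\end{proposition}

\begin{proof}
By \eqref{eq:homog}, the two norms agree on homogeneous polynomials. This settles the case $d=1$. For $d\geq2$, Theorem \ref{thm:twist} allows us to assume that $\cF$ is the $t$-twist of $\cE$ with $t\geq0$. Suppose that $t>0$, and put $q=2/t$.

Let $V$ be the common normed space. Choose $x_0\in V$ and $\phi,\psi\in V^*$ with $\|x_0\|=\|\phi\|=\phi(x_0)=1$, $\psi(x_0)=0$ and $\psi\neq0$. For $0<\varepsilon<1$, let
\[
f_\varepsilon(X)=\big((1+\varepsilon)I-\phi(X)\big)^{-1}\psi(X).
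\]
This is a nonzero function whose power series converges uniformly on both closed balls. We shall prove that
\begin{equation}\label{eq:gap}
\|f_\varepsilon\|_\cF\leq30\,\varepsilon^{t/2}\|f_\varepsilon\|_\cE ,
\end{equation}
which contradicts the hypothesis as $\varepsilon\to0$.

For $\cG\in\{\cE,\cF\}$ and $\delta>0$, put
\[
s_\cG(\delta)=\sup\{|\psi(y)|:\|[x\ \ y]\|_\cG\leq1,\ \re\phi(x)\geq1-\delta\}.
\]
Convex combinations with $[x_0\ \ 0]$ show that $s_\cG(\delta)/\delta$ is nonincreasing. If $\|x\|\leq1$, then the row $\frac12[x+x_0\ \ \ x-x_0]$ is a contraction. Hence
\begin{equation}\label{eq:psi}
|\psi(x)|\leq2s_\cG(\delta)\qquad\text{whenever }\|x\|\leq1\text{ and }\re\phi(x)\geq1-\delta .
\end{equation}

\emph{Step 1: $\|f_\varepsilon\|_\cE\geq s_\cE(\varepsilon)/(2\varepsilon)$.} Let $[x\ \ y]$ be as in the definition of $s_\cE(\varepsilon)$. Multiplying $x$ by a unimodular scalar, we may assume that $\phi(x)\in[1-\varepsilon,1]$. At the contraction $\left[\begin{smallmatrix}x&y\\0&0\end{smallmatrix}\right]$, the $(1,2)$ entry of $f_\varepsilon$ is $\psi(y)/(1+\varepsilon-\phi(x))$. This has modulus at least $|\psi(y)|/(2\varepsilon)$.

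\emph{Step 2: $\|f_\varepsilon\|_\cF\leq3s_\cF(\varepsilon)/\varepsilon$.} Let $\|X\|_\cF\leq1$ and let $\xi$ be a unit row vector. Write
\[
\xi\big((1+\varepsilon)I-\phi(X)\big)^{-1}=w/\delta
\]
with $w$ a unit row vector and $\delta\geq\varepsilon$. For $x=wXw^*$ we get $1+\varepsilon-\phi(x)=\delta\,\xi w^*$, so $\re\phi(x)\geq1-\delta$. For every unit column $v\perp w^*$, the row $[x\ \ wXv]$ is a contraction over $\cF$. Together with \eqref{eq:psi}, this gives $\|w\psi(X)\|\leq3s_\cF(\delta)$. Therefore
\[
\|\xi f_\varepsilon(X)\|\leq3s_\cF(\delta)/\delta\leq3s_\cF(\varepsilon)/\varepsilon .
\]

\emph{Step 3: $s_\cF(\varepsilon)\leq5\varepsilon^{t/2}s_\cE(\varepsilon)$.} Let $[x\ \ y]$ be as in the definition of $s_\cF(\varepsilon)$. By \eqref{eq:twist}, $[x\ \ y]=[x'\ \ y']b$, where $\|[x'\ \ y']\|_\cE\leq1$, $b\in M_2$ and $|b|_t\leq1$. Absorbing a unitary into $[x'\ \ y']$, we may take $b$ upper triangular with $b_{11}\geq0$. Then
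\[
x=b_{11}x',\qquad y=b_{12}x'+b_{22}y'.
\]
The first equation forces $b_{11}\geq1-\varepsilon$ and $\re\phi(x')\geq1-\varepsilon$. Since $b$ is a contraction, $|b_{12}|\leq\sqrt{2\varepsilon}$. By \eqref{eq:pinch}, $|b_{22}|^q\leq1-(1-\varepsilon)^q\leq q\varepsilon$. Using \eqref{eq:psi} for $x'$, and the bound $q^{1/q}<2$, we obtain
\[
|\psi(y)|\leq\big(2\sqrt{2\varepsilon}+(q\varepsilon)^{1/q}\big)s_\cE(\varepsilon)\leq5\varepsilon^{t/2}s_\cE(\varepsilon).
\]

The three steps together give \eqref{eq:gap}.
\end{proof}

To pass from the identity map to an arbitrary isomorphism, we have to move the origin. This is the role of the ``two-circle trick'' of \cite{SSSS}. We include an argument for the case that we need, in the Lie theoretic tradition of \cite{KU}. Here $B_V$ denotes the open unit ball of $V$.

\begin{lemma}\label{lem:circles}
Let $V,W$ be finite dimensional normed spaces and let $g\colon B_W\to B_V$ be biholomorphic. Let $\Gamma$ be the group generated by the maps $z\mapsto\zeta z$ and $z\mapsto g(\zeta g^{-1}(z))$ of $B_V$, for $|\zeta|=1$. Then $g(0)$ lies in the $\Gamma$-orbit of $0$.
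\end{lemma}

\begin{proof}
By H.~Cartan's theorem, the automorphisms of $B_V$ form a Lie group acting smoothly. The subgroup $\Gamma$ is path connected, hence an immersed Lie subgroup \cite{Yamabe}. So the orbit $M$ of $0$ is an immersed submanifold. Its tangent space at $0$ is invariant under rotations, and is therefore a complex subspace. By homogeneity, all its tangent spaces are complex. The Bergman metric of $B_V$ induces a $\Gamma$-invariant Riemannian metric on $M$, which is complete because $M$ is homogeneous.

The vector field generating the second circle action is tangent to $M$, and hence so is $i$ times this field. The integral curve of the latter through $0$ is $s\mapsto g(e^{-s}g^{-1}(0))$, and it has finite length on $[0,\infty)$. By completeness, this curve stays in $M$ and converges in $M$. Its limit is $g(0)$.
\end{proof}

\begin{theorem}\label{thm:iso}
Let $\cE$ and $\cF$ be finite dimensional operator spaces. Then $A(\bB_\cE)$ and $A(\bB_\cF)$ are isomorphic as complex algebras if and only if $\cE$ and $\cF$ are completely isometric.
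\end{theorem}

\begin{proof}
A surjective complete isometry induces an isomorphism by composition. Conversely, let $\alpha\colon A(\bB_\cE)\to A(\bB_\cF)$ be an isomorphism. Both algebras are semisimple. Indeed, in one variable we have the disc algebra, and in several variables the points at which evaluation is irreducible are dense in every level. By Johnson's theorem on the uniqueness of norms on semisimple Banach algebras \cite{Johnson}, $\alpha$ and $\alpha^{-1}$ are bounded.

Let $V$ and $W$ be the normed spaces underlying $\cE$ and $\cF$. The characters of $A(\bB_\cE)$ are the evaluations at points of $\overline{B_V}$, and likewise for $\cF$. So there is a homeomorphism $g\colon\overline{B_W}\to\overline{B_V}$ with $\alpha(f)(z)=f(g(z))$. Both $g$ and $g^{-1}$ are holomorphic on the open balls. By invariance of domain, $\dim V=\dim W$, and $g$ maps $B_W$ biholomorphically onto $B_V$.

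For $|\zeta|=1$, let $\sigma_\zeta f(X)=f(\zeta X)$; this is an isometric automorphism of either algebra. The automorphisms $\sigma_\zeta$ and $\alpha^{-1}\sigma_\zeta\alpha$ of $A(\bB_\cE)$ induce the generators of $\Gamma$ in Lemma \ref{lem:circles}. After composing $\alpha$ with finitely many of them, we may assume that $g(0)=0$.

Let $u=g'(0)\colon W\to V$, which is invertible. Now $\alpha$ maps each linear function $\phi$ to $\phi\circ u$ plus terms of higher degree. So if $f$ is homogeneous of degree $N$, the component of degree $N$ of $\alpha(f)$ is $f\circ u$. Consequently, for every polynomial $f$,
\[
f\circ u=\int_{|\zeta|=1}\sigma_{\bar\zeta}\,\alpha\,\sigma_\zeta f\,\frac{|d\zeta|}{2\pi},
\]
and hence $\|f\circ u\|_\cF\leq\|\alpha\|\,\|f\|_\cE$. The same argument for $\alpha^{-1}$ gives $\|f\|_\cE\leq\|\alpha^{-1}\|\,\|f\circ u\|_\cF$. Identifying $W$ with $V$ by means of $u$ and applying Proposition \ref{prop:equiv}, we conclude that $u$ is a complete isometry.
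\end{proof}

\end{document}
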